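\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\frko}{\mathfrak o}
\newcommand{\frkp}{\mathfrak p}
\newcommand{\frkk}{\mathfrak k}
\newcommand{\vpi}{\varpi}
\newcommand{\vep}{\varepsilon}
\newcommand{\ua}{{\underline a}}
\newcommand{\upsi}{{\underline\psi}}
\newcommand{\uphi}{{\underline\phi}}
\newcommand{\calh}{\mathcal H}
\newcommand{\calhnd}{\mathcal H^{\mathrm{nd}}}
\newcommand{\GK}{\mathrm{GK}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm M}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chr}{char}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
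\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Explicit formulas for the Gross-Keating invariant]{Explicit formulas for the Gross-Keating invariant of a quadratic form over a discretely valued field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikeda and Katsurada proved that the entries of the Gross-Keating invariant of a quadratic form $Q$ over a $p$-adic field add up to an explicit number $\Delta(Q)$.
We determine the entries themselves.
They are the slopes of the lower convex hull of the points $(\sharp I,\Delta(Q_I))$, where $Q_I$ runs over the principal subforms of $Q$ in an arbitrary basis.
This holds over every complete discrete valuation ring with perfect residue field, in any characteristic, and over every complete discrete valuation ring after a necessary modification of $\Delta$.
Over an arbitrary finite extension of $\QQ_2$, we deduce a closed formula for the extended Gross-Keating datum in terms of a good basis of norm generators.
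\end{abstract}
\maketitle

\section*{Introduction}

The Gross-Keating invariant of a quadratic form of rank $n$ is a sequence of $n$ integers, which first appeared in the intersection theory of modular correspondences \cite{GK}.
For local fields of characteristic $0$, its general theory is due to Ikeda and Katsurada \cite{IK1}, whose first main theorem computes the sum of the $n$ entries.
The individual entries are needed for their formula for the Siegel series \cite{IK2}.
These are read off from a Jordan splitting in the non-dyadic case.
For ternary forms over $\ZZ_2$, see Bouw \cite{Bouw} and Yang \cite{Yang}.
For forms of any rank over an \emph{unramified} extension of $\QQ_2$, Cho, Ikeda, Katsurada, Lee and Yamauchi \cite{CIKLY} gave a formula which applies after the form has been brought into a pre-optimal shape (see also Lee \cite{Lee}).
We know of no earlier formula in general rank over a ramified dyadic field or in characteristic $2$.
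In this paper we give formulas for all the entries, with no restriction on the ramification, the characteristic or the residue field.

We begin with the definitions.
Let $F$ be a field which is complete for a discrete valuation $\ord:F\to\ZZ\cup\{\infty\}$.
Let $\frko$ be its valuation ring, $\vpi$ a prime element, $\frkp=\vpi\frko$ and $\frkk=\frko/\frkp$.
In order to allow characteristic $2$, we write $\calh_n(\frko)$ for the set of quadratic forms
\[
Q(x)=\sum_{1\le i\le j\le n}q_{ij}x_ix_j,\qquad q_{ij}\in\frko .
\]
If $\chr F\ne2$, we identify $Q$ with the half-integral symmetric matrix $B$ such that $Q(x)={}^t\!xBx$.
Put $(x,y)=Q(x+y)-Q(x)-Q(y)$.
The radical of a quadratic form over a field is the space of vectors $x$ such that $Q(x)=0$ and $(x,y)=0$ for all $y$.
The form is non-degenerate if its radical is $0$.
Let $\calhnd_n(\frko)$ be the set of $Q\in\calh_n(\frko)$ which are non-degenerate over $F$.
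For $X\in\Mat_{nl}(F)$, put $Q[X](x)=Q(Xx)$.
For $I\subset\{1,\dots,n\}$, the principal subform $Q_I$ is obtained by setting $x_i=0$ for $i\notin I$.
We write $Q^{(l)}=Q_{\{1,\dots,l\}}$.

\begin{definition}
For $Q\in\calhnd_n(\frko)$, let $S(Q)$ be the set of non-decreasing sequences $(a_1,\dots,a_n)\in\ZZ_{\ge0}^n$ with $\ord q_{ij}\ge(a_i+a_j)/2$ for all $i\le j$.
Let $\mathbf S(\{Q\})$ be the union of the sets $S(Q[U])$, $U\in\GL_n(\frko)$.
It is finite (Lemma \ref{lem:finite}), and its lexicographically greatest element is the Gross-Keating invariant $\GK(Q)$.
We call $Q$ optimal if $\GK(Q)\in S(Q)$.
\end{definition}

When $\GK(Q)=(a_1,\dots,a_n)$, we put $s_l=a_1+\dots+a_l$, $s_0=0$ and $|\GK(Q)|=s_n$.
We say that $l\in\{1,\dots,n\}$ is a \emph{break} if $l=n$ or $a_l<a_{l+1}$.

Let $A$ be the Gram matrix of the bilinear form $(\,,)$.
Put $D_Q=(-1)^{n/2}\det A$ if $n$ is even, and $D_Q=(-1)^{(n-1)/2}\frac12\det A$ if $n$ is odd.
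If $n$ is even, let $P_Q$ be the Pfaffian of the alternating matrix with the entries $q_{ij}$ above the diagonal, and put $N_Q=(P_Q^2-D_Q)/4$.
All three are polynomials in the $q_{ij}$ with coefficients in $\ZZ$ (Lemma \ref{lem:poly}), so they make sense over any ring.
The polynomial $f_Q(T)=T^2-P_QT+N_Q$ defines the classical discriminant algebra of $Q$.

\begin{definition}
For a quadratic form $Q$ of rank $n$ over $F$, possibly degenerate, put
\[
\Delta(Q)=\begin{cases}\ord D_Q&\text{if $n$ is odd,}\\
\min\bigl\{\ord D_Q,\ \sup_{t\in F}\ord f_Q(t)\bigr\}&\text{if $n$ is even.}\end{cases}
\]
\end{definition}

For a non-degenerate form over a local field of characteristic $0$, this is the invariant $\Delta$ of \cite{IK1} (Remark \ref{rem:agree}), and \cite[Theorem 0.1]{IK1} states that $|\GK(Q)|=\Delta(Q)$.
Consider the following condition, which every non-archimedean local field satisfies.
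\begin{equation}\tag{$*$}
\text{$\frkk$ is perfect, or $\chr\frkk\neq2$.}
\end{equation}

\begin{theorem}\label{thm:1}
Assume $(*)$.
For $Q\in\calhnd_n(\frko)$, put
\[
\delta_0=0,\qquad \delta_l=\min_{\sharp I=l}\Delta(Q_I)\quad(1\le l\le n).
\]
Then $l\mapsto s_l$ is the greatest convex function on $\{0,\dots,n\}$ with $s_l\le\delta_l$ for all $l$, and $s_l=\delta_l$ at every break.
Thus the $i$-th entry of $\GK(Q)$ is
\[
a_i=\max_{0\le j<i}\ \min_{i\le l\le n}\ \frac{\delta_l-\delta_j}{l-j},
\]
where indices with $\delta_j=\infty$ or $\delta_l=\infty$ are omitted.
\end{theorem}

For local fields of characteristic $0$, the inequality $s_l\le\delta_l$ is contained in \cite[Lemma 3.8]{IK1} (see also \cite[\S4]{IK3}), and the equality at the breaks is \cite[Theorem 5.1]{IK1} if $Q$ is optimal.
In Theorem \ref{thm:1} the form is given in an arbitrary basis, so that no reduction has to be carried out.
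The same holds for the auxiliary invariants of \cite{IK1}.
If $l$ is a break and $X\in\Mat_{nl}(\frko)$, we call $Q[X]$ \emph{extremal} if $\Delta(Q[X])=s_l$.

\begin{theorem}\label{thm:2}
Assume $(*)$, and let $l$ be a break of $Q\in\calhnd_n(\frko)$.
\begin{itemize}
\item[(1)] Every extremal form of rank $l$ is non-degenerate and has Gross-Keating invariant $(a_1,\dots,a_l)$.
If $U\in\GL_n(\frko)$ and $Q[U]$ is optimal, then $Q[U]^{(l)}$ is extremal.
\item[(2)] If $l$ and $s_l$ are even, all extremal forms of rank $l$ are isometric over $F$.
If $l$ is odd, they are all similar over $F$.
\end{itemize}
\end{theorem}

Suppose for the moment that $F$ is a local field of characteristic $0$.
For a form $Q$ of even rank, $\xi(Q)$ is $1$, $-1$ or $0$ according as the algebra $F[T]/(f_Q)$ is split, an unramified field or a ramified field.
For a form of odd rank, $\eta(Q)$ is $1$ if $Q$ is split over $F$, and $-1$ otherwise.
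For a break $l$, let $\zeta(l)$ be $\xi(Q[U]^{(l)})$ or $\eta(Q[U]^{(l)})$ according to the parity of $l$, where $Q[U]$ is optimal.
The extended GK datum of \cite{IK1} consists of $\GK(Q)$ and the numbers $\zeta(l)$.

\begin{corollary}\label{cor:egk}
Let $l$ be a break, and let $I$ be any set with $\sharp I=l$ and $\Delta(Q_I)=\delta_l$.
Then $\zeta(l)=\xi(Q_I)$ if $l$ is even, and $\zeta(l)=\eta(Q_I)$ if $l$ is odd.
\end{corollary}

Now let $F$ be any finite extension of $\QQ_2$, and $e=\ord2$.
We can then evaluate the minima and the convex hull.
For $c\in F^\times$, put $d(c)=\sup_{t\in F}\ord(c-t^2)-\ord c$.
The lattice of $Q$ has a good BONG $x_1,\dots,x_n$ in the sense of Beli \cite{Beli1,Beli2}; the definition is recalled in section \ref{sec:5}.
Put $b_i=Q(x_i)$, $R_i=\ord b_i$ and $d_j=d(-b_jb_{j+1})$.
Beli's invariants $\alpha_l$ $(1\le l<n)$ are
\[
\alpha_l=\min\Bigl\{\frac{R_{l+1}-R_l}2+e,\ \ R_{\max(j,l)+1}-R_{\min(j,l)}+d_j\ \ (1\le j<n)\Bigr\}.
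\]
Put $\alpha_n=\infty$, $\gamma_0=2e$ and
\[
\gamma_l=\min\{2e,\ d((-1)^{l/2}b_1\cdots b_l),\ \alpha_l\}\qquad(2\le l\le n,\ l\text{ even}).
\]

\begin{theorem}\label{thm:3}
Let $F$ be a finite extension of $\QQ_2$, and $Q\in\calhnd_n(\frko)$.
Put
\[
u_i=\begin{cases}R_i+2e-\gamma_{i-1}&\text{if $i$ is odd,}\\ R_i+\gamma_i&\text{if $i$ is even.}\end{cases}
\]
Then $\GK(Q)$ is obtained from $(u_1,\dots,u_n)$ by replacing both $u_{2i-1}$ and $u_{2i}$ by their mean whenever $u_{2i-1}>u_{2i}$.
For a break $l$, we have
\[
\zeta(l)=\begin{cases}
\eta(\diag(b_1,\dots,b_l))&\text{if $l$ is odd,}\\
\xi(\diag(b_1,\dots,b_l))&\text{if $l$ is even and $\gamma_l=2e$,}\\
0&\text{if $l$ is even and $\gamma_l<2e$.}\end{cases}
\]
\end{theorem}

This solves for every dyadic field the problem which \cite{CIKLY} solves for $e=1$.
In particular, the input of the formula of \cite{IK2} for the Siegel series is now explicit in all cases.

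We return to a general $F$.
Condition $(*)$ cannot simply be dropped, but it can be removed by changing $\Delta$.
Let $H$ be the hyperbolic plane $x_1x_2$.

\begin{definition}
For a non-degenerate form $Q$ of rank $n$ over $F$, put
\[
\Delta^*(Q)=\max_X\ \{\ord(c_{11}\cdots c_{rr})-2\ord\det X\},
\]
where $X\in\GL_n(F)$ is such that $Q[X]=H\perp\dots\perp H\perp C$, with $C=\sum_{i\le j\le r}c_{ij}x_ix_j$ anisotropic and $r\ge0$.
If $Q$ is degenerate, put $\Delta^*(Q)=\infty$.
\end{definition}

The maximum exists by Proposition \ref{prop:total}.
If $D_Q\ne0$, then
\[
\Delta^*(Q)=\ord D_Q-\min_C\ \ord(D_C/c_{11}\cdots c_{rr}),
\]
and the last term depends only on the anisotropic kernel of $Q$ over $F$.

\begin{theorem}\label{thm:4}
Let $F$ be any complete discretely valued field.
\begin{itemize}
\item[(1)] Theorem \ref{thm:1} and Theorem \ref{thm:2} (1) hold without $(*)$ if $\Delta$ is replaced by $\Delta^*$.
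In particular, $|\GK(Q)|=\Delta^*(Q)$.
\item[(2)] If $(*)$ holds, then $\Delta^*=\Delta$.
\item[(3)] If $(*)$ fails, there are $Q,Q'\in\calhnd_3(\frko)$ with $D_Q=D_{Q'}$ and $|\GK(Q)|\ne|\GK(Q')|$.
\end{itemize}
\end{theorem}

Our proofs do not use the reduced forms of \cite{IK1}, nor the theorems of that paper.
They rest on the following description of $\GK(Q)$.
Put $L^0=L=\frko^n$ and
\[
L^{m+1}=\{x\in L^m\mid Q(x)\in\frkp^{m+1},\ (x,L^m)\subset\frkp^{m+1}\}.
\]
Thus $Q(L^m)\subset\frkp^m$, and $L^{m+1}$ is the inverse image of the radical of $\vpi^{-m}Q$ on $L^m/\vpi L^m$.
Each step is a transformation of the kind introduced by Watson \cite{Watson}.
Put $w_m=\dim_\frkk L^m/L^{m+1}$ and $w_{-1}=w_{-2}=0$.

\begin{theorem}\label{thm:5}
Let $F$ be any complete discretely valued field, and $Q\in\calhnd_n(\frko)$.
Each integer $m\ge0$ occurs exactly $w_m-w_{m-2}$ times in $\GK(Q)=(a_1,\dots,a_n)$.
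For $U\in\GL_n(\frko)$, the form $Q[U]$ is optimal if and only if the $i$-th column of $U$ lies in $L^{a_i}$ for every $i$.
\end{theorem}

The last assertion extends \cite[Theorem 0.2]{IK1}, and it gives an effective construction of an optimal form (Remark \ref{rem:algo}).

The paper is arranged as follows.
Section \ref{sec:1} treats norms on a quadratic space.
This language goes back to Goldman and Iwahori \cite{GI}; our admissible norms are minorant norms in the sense of Bruhat and Tits \cite{BT}, and for the associated graded forms see Elomary and Tignol \cite{ET}.
We prove the few facts that we need.
Theorem \ref{thm:5} is proved in section \ref{sec:2}, and Theorem \ref{thm:4} (1) in section \ref{sec:3}.
In section \ref{sec:4}, we compare $\Delta$ with $\Delta^*$ and finish the proofs of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:4}.
Section \ref{sec:5} contains the proof of Theorem \ref{thm:3}.

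\section*{Notation}

A lattice in a finite-dimensional $F$-vector space $V$ is the $\frko$-span of a basis.
Bases are ordered.
For a basis $\upsi=(\psi_1,\dots,\psi_n)$ and $X=(x_{ij})\in\Mat_{nl}(F)$, we denote by $\upsi X$ the sequence of vectors $\sum_ix_{ij}\psi_i$ $(1\le j\le l)$.
If $V$ carries a quadratic form, we write $S(\upsi)$ for the set $S$ of the form written in the basis $\upsi$, and we call $\upsi$ optimal if that form is optimal.
For a finitely generated $\frko$-submodule $M\subset V$, the symbols $\GK(M)$, $\Delta(M)$ and $\Delta^*(M)$ refer to the form in any basis of $M$.
The set of integers $i$ with $p\le i\le q$ is denoted by $[p,q]$.
For the form of rank $0$, we put $D=P=1$ and $N=0$.

\section{Norms on a quadratic space}\label{sec:1}

Let $V$ be an $F$-vector space of dimension $n$.
For a basis $\upsi$ and $\ua\in\ZZ^n$, put
\[
\nu_{\upsi,\ua}\Bigl(\sum x_i\psi_i\Bigr)=\min_i\,(2\ord x_i+a_i).
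\]
We call a function $\nu$ of this form a \emph{norm}, and we say that $\upsi$ \emph{splits} $\nu$.
Put $V^m=\{x\mid\nu(x)\ge m\}$ and $\gr_m=V^m/V^{m+1}$.
Multiplication by $\vpi$ identifies $\gr_m$ with $\gr_{m+2}$.
A vector $x\neq0$ has a leading term $\bar x\in\gr_{\nu(x)}$, which we regard as an element of the $n$-dimensional $\frkk$-space $\gr(V)=\gr_0\oplus\gr_1$.
A basis splits $\nu$ if and only if its leading terms form a basis of $\gr(V)$.
In particular, if $x=\sum x_i\psi_i\ne0$ and $\nu(x)=2\ord x_i+a_i$, we may exchange $\psi_i$ for $x$ in a splitting basis.

\begin{lemma}\label{lem:norm}
Let $\nu$ be a norm split by $\upsi$, and $L$ a lattice in $V$.
\begin{itemize}
\item[(1)] For a subspace $V_1$ of dimension $l$, there are a basis $\uphi$ of $V_1$ and a set $J$ with $\sharp J=l$ such that $\uphi$ together with the $\psi_j$ $(j\notin J)$ splits $\nu$.
In particular, $\nu|_{V_1}$ is a norm.
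\item[(2)] Any two norms on $V$ have a common splitting basis.
\item[(3)] Write $\upsi=\underline\chi X$, where $\underline\chi$ is a basis of $L$.
Then
\[
\vol_L(\nu)=\sum_i\nu(\psi_i)-2\ord\det X
\]
depends only on $\nu$ and $L$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Exchange some $\psi_i$ for a non-zero $x\in V_1$.
Let $V'$ be the span of the $\psi_h$ $(h\ne i)$.
Then $V_1=Fx\oplus(V_1\cap V')$, and we use induction in $V'$.

(2) Let $\nu'$ be split by $\upsi'=\upsi(g_{ij})$.
Choose $(i,j)$ so that $2\ord g_{ij}+\nu(\psi_i)-\nu'(\psi'_j)$ is minimal.
Then $\psi_i$ may be exchanged for $\psi'_j$ in $\upsi$.
Also, we may replace each $\psi'_h$ $(h\ne j)$ by $\psi'_h-g_{ih}g_{ij}^{-1}\psi'_j$, and the resulting basis still splits $\nu'$.
These new vectors span the space $V'$ above, and we use induction.

(3) If $\upsi'=\upsi g$ also splits $\nu$, then $2\ord g_{ij}\ge\nu(\psi_j')-\nu(\psi_i)$.
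Hence $2\ord\det g\ge\sum\nu(\psi'_j)-\sum\nu(\psi_i)$.
By symmetry, equality holds.
\end{proof}

Now let $Q$ be a quadratic form on $V$.
A norm $\nu$ is \emph{admissible} if
\[
\ord Q(x)\ge\nu(x),\qquad 2\ord(x,y)\ge\nu(x)+\nu(y)\qquad(x,y\in V).
\]
It suffices to check this on a splitting basis.
Hence a non-decreasing sequence $\ua\in\ZZ_{\ge0}^n$ lies in $S(\upsi)$ if and only if $\nu_{\upsi,\ua}$ is admissible.
If $\nu$ is admissible, then $\vpi^{-m}Q$ induces a quadratic form on $\gr_m$, compatibly with the identification $\gr_m=\gr_{m+2}$.
We say that $\nu$ is \emph{regular} if it is admissible and both $\gr_0$ and $\gr_1$ are non-degenerate.
In this case $V$ is non-degenerate, since the leading term of a non-zero vector in the radical of $V$ would lie in the radical of $\gr_0$ or $\gr_1$.

The next proof is the usual Hilbert-Mumford argument for a quadric.

\begin{lemma}\label{lem:key}
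If $\nu$ is regular and $\nu'$ is admissible, then $\vol_L(\nu')\le\vol_L(\nu)$.
In particular, all regular norms on $V$ have the same volume.
\end{lemma}
\begin{proof}
Take a common splitting basis, scaled so that $\nu$ has the values $0$ and $1$ on it.
Fix $\vep\in\{0,1\}$, and let $\psi_1,\dots,\psi_r$ be the basis vectors with $\nu(\psi_i)=\vep$.
Put $c_i=\nu'(\psi_i)-\vep$, and number the vectors so that $c_1\ge\dots\ge c_r$.
It is enough to show that $\sum c_i\le0$.

Otherwise $c_i+c_{r+1-i}>0$ for some $i\le(r+1)/2$.
Then $c_h>0$ and $c_h+c_j>0$ for $h\le i$ and $j\le r+1-i$.
Since $\nu'$ is admissible, we get $\ord Q(\psi_h)>\vep$ and $\ord(\psi_h,\psi_j)>\vep$.
So the form on $\gr_\vep$ vanishes on the span of $\bar\psi_1,\dots,\bar\psi_i$, and this span is orthogonal to $\bar\psi_1,\dots,\bar\psi_{r+1-i}$.
It contains a non-zero vector which is also orthogonal to the remaining $i-1$ basis vectors.
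This vector lies in the radical of $\gr_\vep$, a contradiction.
\end{proof}

\section{Optimal bases}\label{sec:2}

Let $L$ be a lattice in a quadratic space $V$, with $Q(L)\subset\frko$.
Let $\nu$ be an admissible norm with $\nu\ge0$ on $L$.
Put
\[
W_m=W_m(L)=(L\cap V^m)/(L\cap V^{m+1})\subset\gr_m .
\]
We say that $\nu$ is \emph{adapted} to $L$ if every $W_m$ is non-degenerate.
If $\nu=\nu_{\upsi,\ua}$ for a basis $\upsi$ of $L$, then
\begin{equation}\label{eq:W}
\{\bar\psi_i\mid a_i\le m,\ a_i\equiv m\bmod 2\}\ \text{ is a basis of }W_m .
\end{equation}
We have $W_{m-2}\subset W_m$, and $W_m=\gr_m$ for large $m$.
So an adapted norm is regular.

\begin{lemma}\label{lem:unique}
The norm $\nu$ is adapted to $L$ if and only if $L\cap V^m=L^m$ for all $m\ge0$.
In particular, at most one norm is adapted to $L$.
\end{lemma}
\begin{proof}
We have $L\cap V^0=L^0$.
Suppose that $L\cap V^m=L^m$.
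The form $\vpi^{-m}Q$ on $L^m/\vpi L^m$ is the pull-back of the form on $W_m$, so $L^{m+1}$ is the inverse image of the radical of $W_m$.
Hence $L^{m+1}=L\cap V^{m+1}$ if and only if $W_m$ is non-degenerate.
A norm is determined by its restriction to $L$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:finite}
If $V$ is non-degenerate, then $\mathbf S(\{Q\})$ is finite.
\end{lemma}
\begin{proof}
If not, the entries $a_n$ are unbounded.
The last vectors of the corresponding bases give a sequence $x_h\in L\setminus\vpi L$ such that $Q(x_h)\to0$ and $(x_h,y)\to0$ for every $y\in V$.
Let $K$ be the kernel of the bilinear form.
Write $V=V'\oplus K$ and $x_h=y_h+z_h$ accordingly.
Then $y_h\to0$, and so $Q(z_h)\to0$.
If $K\ne0$, then $\chr F=2$, and $Q$ is additive and anisotropic on $K$.
So $|Q|^{1/2}$ makes $K$ a normed space in the usual sense.
Since $F$ is complete, it defines the natural topology of $K$, and $z_h\to0$.
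Thus $x_h\to0$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:opt}
Suppose that $V$ is non-degenerate, $\upsi$ is a basis of $L$, and $\ua\in S(\upsi)$.
Then $\ua=\GK(L)$ if and only if $\nu_{\upsi,\ua}$ is adapted to $L$.
\end{proposition}
\begin{proof}
Suppose that $\nu=\nu_{\upsi,\ua}$ is not adapted.
Let $m$ be minimal such that the radical of $W_m$ contains a vector $\bar x\ne0$.
Then $\bar x\notin W_{m-2}$.
So we may take
\[
x=\sum_{a_i\le m,\ a_i\equiv m\bmod2}c_i\vpi^{(m-a_i)/2}\psi_i,\qquad c_i\in\frko,
\]
where $c_j$ is a unit for some $j$ with $a_j=m$.
After a permutation, $j$ is the last index with $a_j=m$.
Replace $\psi_j$ by $x$, and call the new basis of $L$ $\upsi'$.
We claim that
\[
(a_1,\dots,a_{j-1},m+1,\dots,m+1)\in S(\upsi').
\]
Only the conditions involving $x$ need a proof.
We have $\ord Q(x)\ge m+1$.
For $i<j$, the inequality $2\ord(x,\psi_i)\ge m+a_i$ is strict: by parity if $a_i\not\equiv m$, and because $\bar x$ is orthogonal to $W_m$ if $a_i\equiv m$.
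For $i>j$, we have $2\ord(x,\psi_i)\ge2m+1$, and hence $2\ord(x,\psi_i)\ge2m+2$.
This proves the claim, and so $\ua\ne\GK(L)$.

Thus the norm given by an optimal basis and $\GK(L)$ is adapted.
If $\nu_{\upsi,\ua}$ is also adapted, the two norms coincide by Lemma \ref{lem:unique}.
Then $\ua=\GK(L)$ by \eqref{eq:W}.
\end{proof}

For non-degenerate $V$, we denote the unique norm adapted to $L$ by $\nu_L$.

\begin{proof}[Proof of Theorem \ref{thm:5}]
By Lemma \ref{lem:unique}, we have $w_m=\dim W_m$ for the norm $\nu_L$.
The first assertion follows from Proposition \ref{prop:opt} and \eqref{eq:W}.
If $\upsi$ is optimal, then $\nu_L(\psi_i)=a_i$, so $\psi_i\in L^{a_i}$.
Conversely, if $\psi_i\in L^{a_i}$ for all $i$, then $\nu_L(\psi_i)\ge a_i$.
Since $\nu_L$ is admissible, $\ua\in S(\upsi)$.
\end{proof}

\begin{remark}\label{rem:algo}
For an optimal basis $\upsi$, we have
\[
L^m=\bigoplus_i\frkp^{\max\{0,\lceil(m-a_i)/2\rceil\}}\psi_i .
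\]
Hence $\upsi U$ is optimal if and only if $\ord u_{ij}\ge(a_j-a_i)/2$ for all $i,j$, which is the statement of \cite[Theorem 0.2]{IK1}.
To find an optimal basis, compute $L^1,L^2,\dots$ until $w_m+w_{m-1}=n$.
Then choose a basis of $L/\vpi L$ compatible with the images of the $L^m$, and lift its $i$-th vector to $L^{a_i}$.
\end{remark}

\section{Subforms}\label{sec:3}

\begin{proposition}\label{prop:total}
A non-degenerate quadratic space $V$ has a regular norm $\nu$, and $\Delta^*(L)=\vol_L(\nu)$ for every lattice $L$ in $V$.
If $Q(L)\subset\frko$, then $\Delta^*(L)=|\GK(L)|$.
\end{proposition}
\begin{proof}
If $Q(L)\subset\frko$, then $\nu_L$ is regular and $\vol_L(\nu_L)=|\GK(L)|$.
So it remains to prove that $\Delta^*(L)=\vol_L(\nu)$.

An isotropic vector of a non-degenerate space lies in a hyperbolic plane.
Hence $V=H\perp\dots\perp H\perp V_0$ with $V_0$ anisotropic.
Consider any such decomposition, and any basis $v_1,\dots,v_r$ of $V_0$.
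For $i\ne j$, we have
\[
2\ord(v_i,v_j)\ge\ord Q(v_i)+\ord Q(v_j),
\]
because otherwise $Q(tv_i+v_j)$ would have a root $t\in F$ by Hensel's lemma.
So we obtain an admissible norm on $V$ by giving the value $\ord Q(v_i)$ to $v_i$, and the value $0$ to the standard basis vectors of the planes $H$.
Its volume is the quantity to be maximized in the definition of $\Delta^*$.
By Lemma \ref{lem:key}, $\Delta^*(L)\le\vol_L(\nu)$.

Now let $v_1,\dots,v_r$ split a regular norm $\nu_0$ on $V_0$.
Extended by the value $0$ on the standard bases of the planes $H$, the norm $\nu_0$ remains regular, so its volume is $\vol_L(\nu)$.
Since $\nu_0(v_i)\le\ord Q(v_i)$, we get $\vol_L(\nu)\le\Delta^*(L)$.
\end{proof}

\begin{proposition}\label{prop:sub}
Let $V$ be non-degenerate, $Q(L)\subset\frko$, and $\upsi$ an optimal basis of $L$.
Let $M\subset L$ be a submodule with basis $\upsi Y$, where $Y\in\Mat_{nl}(\frko)$.
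For $J\subset[1,n]$, let $Y_J$ be the submatrix of $Y$ formed by the rows in $J$.
\begin{itemize}
\item[(1)] We have $\Delta^*(M)\ge s_l$.
\item[(2)] If $l$ is a break, then $\Delta^*(M)=s_l$ if and only if $Y_{[1,l]}\in\GL_l(\frko)$.
In this case $\GK(M)=(a_1,\dots,a_l)$, the norm $\nu_M$ is the restriction of $\nu_L$, and $\gr(FM)$ is the subspace of $\gr(V)$ spanned by $\bar\psi_1,\dots,\bar\psi_l$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\nu$ be the restriction of $\nu_L$ to $FM$.
Choose $\uphi$ and $J$ as in Lemma \ref{lem:norm} (1), and write $\uphi=\upsi YZ$ with $Z\in\GL_l(F)$.
Computing $\vol_L(\nu_L)$ in the basis formed by $\uphi$ and the $\psi_j$ $(j\notin J)$, we find
\[
\sum_{j=1}^na_j=\sum_i\nu(\phi_i)+\sum_{j\notin J}a_j-2\ord(\det Y_J\det Z).
\]
By Lemma \ref{lem:key} and Proposition \ref{prop:total}, it follows that
\[
\Delta^*(M)\ge\vol_M(\nu)=\sum_{j\in J}a_j+2\ord\det Y_J\ge s_l .
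\]
If $l$ is a break and equality holds, then $J=[1,l]$ and $\det Y_J$ is a unit.

Conversely, suppose that $l$ is a break and $Y_{[1,l]}\in\GL_l(\frko)$.
Then $M$ has a basis of the form
\[
\phi_i=\psi_i+\sum_{j>l}y_{ji}\psi_j\qquad(1\le i\le l,\ y_{ji}\in\frko).
\]
Since $a_j>a_i$ for $j>l\ge i$, we have $\nu(\phi_i)=a_i$ and $\bar\phi_i=\bar\psi_i$.
So this basis splits $\nu$.
By \eqref{eq:W}, $W_m(M)=W_m(L)$ for $m\le a_l$, and $W_m(M)=W_{m-2}(M)$ for $m>a_l$.
Hence $\nu$ is adapted to $M$.
In particular, $FM$ is non-degenerate.
Propositions \ref{prop:opt} and \ref{prop:total} give $\GK(M)=(a_1,\dots,a_l)$ and $\Delta^*(M)=s_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4} (1)]
Here $\delta_l$ and the extremal forms are defined by means of $\Delta^*$.
The assertions of Theorem \ref{thm:2} (1) are contained in Proposition \ref{prop:sub} (2), and $\delta_l\ge s_l$ by Proposition \ref{prop:sub} (1).
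Write the standard basis of $L=\frko^n$ as $\upsi U$, with $\upsi$ optimal and $U\in\GL_n(\frko)$.
The first $l$ rows of $U$ are linearly independent modulo $\frkp$.
So they have an invertible $l\times l$ submatrix, with column set $I$, say.
If $l$ is a break, then $\Delta^*(Q_I)=s_l$ by Proposition \ref{prop:sub} (2), and hence $\delta_l=s_l$.

The function $l\mapsto s_l$ is convex, and it is linear between consecutive elements of the set formed by $0$ and the breaks.
So it is the greatest convex minorant of $l\mapsto\delta_l$.
Finally, let $p<i\le q$, where $p$ and $q$ are consecutive elements of that set.
For $j<i\le l$, we have
\[
\frac{\delta_q-\delta_j}{q-j}\le\frac{s_q-s_j}{q-j}\le a_i\le\frac{s_l-s_p}{l-p}\le\frac{\delta_l-\delta_p}{l-p}.
\]
This proves the formula for $a_i$.
\end{proof}

\section{The discriminant}\label{sec:4}

The first lemma is a well-known property of the discriminant algebra (cf.\ \cite{Knus}).

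\begin{lemma}\label{lem:poly}
The polynomials $D_Q$ and $N_Q$ have coefficients in $\ZZ$.
For $X\in\Mat_n(F)$, we have $\Delta(Q[X])=\Delta(Q)+2\ord\det X$.
In particular, $\Delta(Q)=\infty$ if $Q$ is degenerate.
\end{lemma}
\begin{proof}
Let the $q_{ij}$ be indeterminates.
The Gram matrix $A$ is alternating modulo $2$.
So $\det A$ is divisible by $2$ if $n$ is odd, and $D_Q\equiv P_Q^2\not\equiv0\bmod2$ if $n$ is even.
In the second case, $A$ is invertible over the localization of $\ZZ[q_{ij}]$ at the prime $(2)$, and over this ring $Q$ is an orthogonal sum of binary forms.
Hence $D_Q\equiv t^2\bmod4$ for some $t$ in that ring.
Then $t\equiv P_Q\bmod2$, and so $4$ divides $P_Q^2-D_Q$.

Let the entries of $X$ be indeterminates as well.
We have $D_{Q[X]}=(\det X)^2D_Q$, which settles the case of odd $n$.
For even $n$, it implies $P_{Q[X]}=(\det X)P_Q+2r$, where $r$ is a polynomial over $\ZZ$.
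Since $4f_Q(T)=(2T-P_Q)^2-D_Q$, we obtain
\[
f_{Q[X]}((\det X)T+r)=(\det X)^2f_Q(T).
\]
These identities specialize to $F$ and give the formula for $\Delta(Q[X])$.
A degenerate form satisfies $Q=Q[X]$ for a singular $X$.
\end{proof}

\begin{remark}\label{rem:agree}
Let $F$ be a local field of characteristic $0$, let $n$ be even, and $Q\in\calhnd_n(\frko)$.
Let $\frkp^c$ be the conductor of the order $\frko[T]/(f_Q)$.
For a suitable $t\in\frko$, the polynomial $\vpi^{-2c}f_Q(\vpi^cT+t)$ is integral, and it has unit discriminant if $\xi(Q)\neq0$ and is Eisenstein if $\xi(Q)=0$.
Hence $\Delta(Q)=2c+1-\xi(Q)^2$, in agreement with \cite[Definition 0.3]{IK1}.
\end{remark}

\begin{lemma}\label{lem:sum}
Let $K=\vpi^c(k_{11}x^2+k_{12}xy+k_{22}y^2)$, where $k_{ij}\in\frko$.
If $\chr\frkk=2$ and $k_{12}$ is a unit, then $\Delta(Q\perp K)=\Delta(Q)+2c$.
\end{lemma}
\begin{proof}
We have $D_{Q\perp K}=D_QD_K$ and $\ord D_K=2c$, which suffices if $Q$ has odd rank.
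If $Q$ has even rank, then $P_{Q\perp K}=P_QP_K$ and $N_{Q\perp K}=P_K^2N_Q+D_QN_K$, as polynomial identities over $\ZZ$.
Hence
\[
f_{Q\perp K}(P_Kt)=P_K^2f_Q(t)+D_QN_K .
\]
The lemma follows, because $\ord P_K=c$ and $\ord(D_QN_K)\ge\ord D_{Q\perp K}$.
\end{proof}

We call a form over $\frko$ \emph{unimodular} if its Gram matrix $A$ is invertible over $\frko$.

\begin{lemma}\label{lem:split}
Let $\nu$ be an admissible norm on $V$.
For $\vep=0,1$, write $\gr_\vep=U_\vep\oplus K_\vep$, where $K_\vep$ is the kernel of the bilinear form.
Any bases of $U_0$, $U_1$, $K_0$, $K_1$ can be lifted to a splitting basis, with $\nu=\vep$ on the lifts of the vectors of $\gr_\vep$, in which
\[
Q=Q_0\perp\vpi Q_1\perp Q_2 .
\]
Here $Q_\vep$ is unimodular and reduces to the form on $U_\vep$, and $Q_2$ is the form on the lifts of the basis vectors of $K_0$ and $K_1$.
\end{lemma}
\begin{proof}
Start from arbitrary lifts, and perform the following step for $\vep=0$ and then for $\vep=1$.
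Let $Z$ be the span of the lifts of the basis of $U_\vep$.
Their Gram matrix is $\vpi^\vep$ times an invertible matrix.
If $x$ is one of these lifts and $z$ is one of the other lifts, then $2\ord(z,x)>\nu(z)+\vep$.
Indeed, this holds by parity if $\nu(z)\ne\vep$, and because $\bar z\in K_\vep$ otherwise.
Hence the orthogonal projection $z'$ of $z$ to $Z$ satisfies $\nu(z')>\nu(z)$.
We replace $z$ by $z-z'$, which has the same leading term.
\end{proof}

Suppose that $(*)$ holds and that $\nu$ is regular.
If $\chr\frkk\ne2$, then $K_0=K_1=0$.
If $\chr\frkk=2$, the form on $K_\vep$ is anisotropic and is the square of a linear form, because $\frkk$ is perfect.
Moreover $\dim U_\vep$ is even.
Hence, when $\chr\frkk=2$,
\begin{equation}\label{eq:K}
\dim K_\vep\le1,\qquad\dim K_\vep\equiv\dim\gr_\vep\bmod2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:4} (2) and Theorem \ref{thm:1}]
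By Lemma \ref{lem:poly}, we may assume that $Q$ is non-degenerate.
Both $\Delta$ and $\Delta^*$ increase by $2\ord\det X$ under $X\in\GL_n(F)$.
So we may assume that $Q$ is as in Lemma \ref{lem:split}, for a regular norm.
Then $\Delta^*(Q)=\dim\gr_1$ by Proposition \ref{prop:total}.

If $\chr\frkk\ne2$, then $\ord D_Q=\dim\gr_1$, and $\Delta(Q)=\ord D_Q$ because $f_Q(P_Q/2)=-D_Q/4$ for even $n$.
Let $\chr\frkk=2$.
Over $\frko$, the forms $Q_0$ and $Q_1$ are orthogonal sums of unimodular binary forms.
By Lemma \ref{lem:sum}, $\Delta(Q)=\dim U_1+\Delta(Q_2)$, and we have to show that $\Delta(Q_2)=\dim K_1$.
This is clear if $Q_2$ has rank $0$ or $1$.
Otherwise, by \eqref{eq:K}, $Q_2=ax^2+bxy+cy^2$ with $\ord a=0$, $\ord c=1$ and $\ord b\ge1$.
Then $f_{Q_2}=T^2-bT+ac$ is an Eisenstein polynomial, and $\Delta(Q_2)=1$.
Thus $\Delta=\Delta^*$.
Theorem \ref{thm:1} now follows from Theorem \ref{thm:4} (1).
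\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2} and Corollary \ref{cor:egk}]
Part (1) follows from Theorem \ref{thm:4} (1) and (2).

For (2), we first recall why two unimodular forms $E$, $E'$ with the same reduction are equivalent over $\frko$.
Suppose that $E'(x)-E(x)=\vpi^j\,{}^t\!xCx$ with $j\ge1$ and $C$ integral.
If $A$ is the Gram matrix of $E$, then $E[1+\vpi^jA^{-1}C]\equiv E'\bmod\frkp^{2j}$.
Iterating this, we get an equivalence in the limit.

Let $M$ and $M'$ be submodules of $L$ which give extremal forms of rank $l$.
By Proposition \ref{prop:sub} (2), the regular norms $\nu_M$ and $\nu_{M'}$ have the same graded quadratic space.
In it, $\dim\gr_1\equiv s_l$ and $\dim\gr_0\equiv l-s_l$ modulo $2$.
Apply Lemma \ref{lem:split} to $FM$ and $FM'$ with the same bases of this space.
We obtain
\[
FM\simeq Q_0\perp\vpi Q_1\perp Q_2,\qquad FM'\simeq Q'_0\perp\vpi Q'_1\perp Q'_2,
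\]
with $Q_\vep\equiv Q'_\vep\bmod\frkp$ for $\vep=0,1$.
If $\chr\frkk\ne2$, or if $l$ and $s_l$ are even, then $Q_2$ and $Q_2'$ have rank $0$ (see \eqref{eq:K}), and $FM\simeq FM'$.
If $\chr\frkk=2$ and $l$ is odd, then $Q_2=cx^2$ and $Q_2'=c'x^2$ with $c/c'\in1+\frkp$.
So $FM$ is isometric to $FM'$ scaled by $c/c'$.
This proves (2).

The corollary follows, because $\eta$ is an invariant of similarity, $\xi$ is an invariant of isometry, and $\xi=0$ when $\Delta$ is odd (Remark \ref{rem:agree}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4} (3)]
Let $\chr\frkk=2$, and let $u$ be a unit whose residue is not a square.
Put
\[
Q=ux^2+y^2+\vpi yz+\vpi z^2,\qquad Q'=xy+D_Qz^2 .
\]
Then $D_{Q'}=D_Q=u(\vpi^2-4\vpi)$ has order $2$.
We have $(0,0,1)\in S(Q)$, and the spaces $W_m$ for this sequence are anisotropic.
We have $(0,0,2)\in S(Q')$, and the spaces $W_m$ for this sequence are non-degenerate too.
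By Proposition \ref{prop:opt}, $\GK(Q)=(0,0,1)$ and $\GK(Q')=(0,0,2)$.
\end{proof}

\noindent\textbf{Example}.
Let $F=\QQ_2$ and $B=\diag(1,2,2,2)$.
Then $(\delta_1,\dots,\delta_4)=(0,1,4,5)$.
The point $(3,4)$ lies above the convex hull, and $\GK(B)=(0,1,2,2)$.
In the notation of Theorem \ref{thm:3}, we have $\gamma_2=\gamma_4=0$ and $(u_1,\dots,u_4)=(0,1,3,1)$, which gives the same result.

\begin{remark}
Neither $\mathbf S(\{Q\})$ nor $\Delta$ changes when a discrete valuation ring is replaced by its completion.
So Theorem \ref{thm:1} holds over any discrete valuation ring satisfying $(*)$, for forms which remain non-degenerate over the completion.
This includes all forms with $D_Q\ne0$.
\end{remark}

\section{Dyadic local fields}\label{sec:5}

In this section $F$ is a finite extension of $\QQ_2$.
Determinants and dual lattices are taken with respect to $\frac12(x,y)$.
The function $d$ factors through $F^\times/F^{\times2}$, and
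\[
d(c)\ge0,\qquad d(cc')\ge\min\{d(c),d(c')\},\qquad d(-1)\ge e .
\]
The supremum defining $d(c)$ is attained, and $F(\sqrt c)/F$ is ramified if and only if $d(c)<2e$ (see \cite[\S63A]{OM}).
Since $4f_Q(T)=(2T-P_Q)^2-D_Q$, a non-degenerate lattice $M$ of rank $l$ satisfies
\begin{equation}\label{eq:Delta}
\Delta(M)=\ord\det M+\begin{cases}(l-1)e&\text{($l$ odd),}\\
(l-2)e+\min\{2e,d((-1)^{l/2}\det M)\}&\text{($l$ even).}\end{cases}
\end{equation}

A sequence $x_1,\dots,x_n$ is a BONG (basis of norm generators) of a non-degenerate lattice $L$ if $x_1\in L$, the value $Q(x_1)$ generates the same fractional ideal as $Q(L)$, and $x_2,\dots,x_n$ is a BONG of the projection of $L$ to $x_1^\perp$.
It is good if $R_i\le R_{i+2}$ for all $i$.
The sums $R_i+R_{i+1}$ are then non-decreasing.
We call $j$ a \emph{descent} if $R_j>R_{j+1}$.
No two descents are consecutive.
We use the following results of Beli (\cite{Beli1}; see \cite[\S1 and Lemma 2.2]{Beli2}).
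\begin{itemize}
\item[(B1)] Every non-degenerate lattice $L$ has a good BONG.
For any good BONG, $L$ is the orthogonal sum of binary lattices with BONG $x_j,x_{j+1}$, one for each descent $j$, and of the lattices $\frko x_i$ for the remaining indices $i$.
\item[(B2)] The sequence $b_n^{-1}x_n,\dots,b_1^{-1}x_1$ is a good BONG of the dual of $L$.
\item[(B3)] The sequence $R_l+\alpha_l$ is non-decreasing, and $\alpha_l-R_{l+1}$ is non-increasing $(1\le l<n)$.
\end{itemize}

The binary lattice at a descent $j$ has a basis $x_j$, $y_j=x_{j+1}+c_jx_j$, where $\ord(b_{j+1}+c_j^2b_j)\ge R_j$.
Choose $t\in F$ for which $\ord(b_{j+1}+t^2b_j)$ takes its maximal value $R_{j+1}+d_j$.
Then $t^2-c_j^2\in\frko$, so one of $\pm t$ is congruent to $c_j$ modulo $\frko$.
We may therefore assume that
\begin{equation}\label{eq:y}
\ord Q(y_j)=R_{j+1}+d_j\ge R_j .
\end{equation}
Let $B$ be the matrix of $Q$ in the basis of $L$ obtained from $x_1,\dots,x_n$ by replacing $x_{j+1}$ by $y_j$ for each descent $j$.
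The first $l$ vectors of this basis span a lattice $L_l$ with good BONG $x_1,\dots,x_l$ and determinant $b_1\cdots b_l$.

Put $R(I)=\sum_{i\in I}R_i$, and write $R[p,q]$ for $R([p,q])$.
For even $l$, put $p_l=(-1)^{l/2}b_1\cdots b_l$.
Let $\sigma_l=u_1+\dots+u_l$, so that
\[
\sigma_l=\begin{cases}R[1,l]+(l-1)e&\text{if $l$ is odd,}\\ R[1,l]+(l-2)e+\gamma_l&\text{if $l$ is even.}\end{cases}
\]
We shall prove that $s_l\le\sigma_l\le\delta_l$, where $\delta_l$ is formed with the matrix $B$.

\begin{lemma}\label{lem:lower}
If $\sharp I=l$, then $\ord\det B_I\ge R[1,l]$ and $\Delta(B_I)\ge\sigma_l$.
\end{lemma}
\begin{proof}
Call $I\subset[p,n]$ \emph{closed in $[p,n]$} if $j+1\in I$ implies $j\in I$ for every descent $j\ge p$.
For such a set,
\begin{equation}\label{eq:closed}
R(I)\ge R[p,p+\sharp I-1].
\end{equation}
Indeed, $I$ is a disjoint union of pairs $\{j,j+1\}$ and of single indices $i$ such that $i=p$ or $R_{i-1}\le R_i$.
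For such an $i$ we have $R_h\le R_i$ whenever $p\le h\le i$.
So moving a pair or a single index to the left inside $[p,n]$ does not increase the sum.

Now let $I\subset[1,n]$ be arbitrary, with $\sharp I=l$.
For each descent $j$ with $j\notin I$ and $j+1\in I$, replace $j+1$ by $j$.
We obtain a set $I'$ which is closed in $[1,n]$.
By \eqref{eq:y} and \eqref{eq:closed}, $\ord\det B_I\ge R(I')\ge R[1,l]$.
By \eqref{eq:Delta}, the lemma follows if $l$ is odd.
It is clear if $l=n$ or $\det B_I=0$.
So assume that $l<n$ is even and $\det B_I\ne0$.

For $1\le j<n$, write $m=\min(j,l)$ and $m'=\max(j,l)$.
For $0\le h<m$ with $j+l-h\le n$, put
\[
\Phi_j(h)=R[1,h]+R[j+1,j+l-h].
\]
We have $\Phi_j(h)\ge\Phi_j(h+2)$, since the sums $R_i+R_{i+1}$ are non-decreasing.
Hence
\begin{equation}\label{eq:Phi}
\Phi_j(h)\ge\Phi_j(m-1)=R[1,l]+R_{m'+1}-R_m\qquad\text{if }h\not\equiv m\bmod2 .
\end{equation}
If $j$ is a descent, this also holds for $h\equiv m$.
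In fact $\Phi_j(m-2)-\Phi_j(m-1)=R_{m'+2}-R_{m-1}$, and this is non-negative: for $j\ge l$ we have $R_{j+2}\ge R_j\ge R_{l-1}$, and for $j<l$ we have $R_{l+2}\ge R_{j+1}\ge R_{j-1}$.

\medskip\noindent\textbf{Case 1.}
Suppose that $I\ne I'$.
Choose a descent $j$ with $j\notin I$ and $j+1\in I$, and put $h=\sharp(I\cap[1,j])<m$.
Apply \eqref{eq:closed} to $I'\cap[1,j-1]$ and to $I'\cap[j+2,n]$, the latter being closed in $[j+2,n]$.
Together with \eqref{eq:y} and \eqref{eq:Phi}, this gives
\[
\ord\det B_I\ge\Phi_j(h)+d_j\ge R[1,l]+\alpha_l .
\]
So $\Delta(B_I)\ge\sigma_l$ by \eqref{eq:Delta}.

\medskip\noindent\textbf{Case 2.}
Suppose that $I=I'$.
Then $\det B_I=\prod_{i\in I}b_i$.
Put $\kappa=R(I)-R[1,l]\ge0$.
By \eqref{eq:Delta}, we need to show that $\kappa+d((-1)^{l/2}\det B_I)\ge\gamma_l$.
Put $h_j=\sharp(I\cap[1,j])$, and let $J$ be the set of $j\in[1,n-1]$ with $h_j\not\equiv\min(j,l)\bmod2$.
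Comparing the exponents of each $b_i$, we see that
\[
(-1)^{l/2}\det B_I\equiv(-1)^{\sharp J}\,p_l\prod_{j\in J}(-b_jb_{j+1})\mod F^{\times2}.
\]
We bound $d$ on each factor.
First, $\kappa+d(p_l)\ge\gamma_l$.
For $j\in J$, we have $R(I)\ge\Phi_j(h_j)$ by \eqref{eq:closed}.
So $\kappa\ge R_{m'+1}-R_m$ by \eqref{eq:Phi}, and $\kappa+d_j\ge\alpha_l$.

It remains to treat the sign.
If $J$ contains an even $j$, then $\kappa\ge R_{m'+1}-R_m\ge R_{l+1}-R_l$.
Since also $\kappa\ge0$, we get
\[
\kappa+d(-1)\ge(R_{l+1}-R_l)/2+e\ge\alpha_l .
\]
If $J$ contains no even $j$, then $I$ is a union of pairs $\{2i-1,2i\}$.
In this case $J$ consists of the odd elements of the symmetric difference of $I$ and $[1,l]$, and $\sharp J$ is even.
\end{proof}

The next lemma is close to Beli's computation of the weight of a lattice \cite[Lemma 2.14]{Beli2}.
In it, $b_i$, $R_i$ and $d_j$ refer to a good BONG of an arbitrary non-degenerate lattice $\Lambda$ of rank at least $2$.

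\begin{lemma}\label{lem:weight}
Let $c\le(R_1+R_2)/2+e$.
Suppose that
\[
\ord Q(z)+d(b_1Q(z))\ge c
\]
for every $z\in\Lambda$ with $Q(z)\ne0$.
Then $R_{j+1}+d_j\ge c$ for all $j$.
\end{lemma}
\begin{proof}
Note that $c\le(R_j+R_{j+1})/2+e$ for all $j$.

Let $j$ be a descent, and suppose that $w=R_{j+1}+d_j<c$.
By \eqref{eq:y}, $q=Q(y_j)$ has order $w\ge R_j$.
The hypothesis for $x_j$ and $y_j$ gives $d(b_1b_j)>0$ and $d(b_1q)>0$.
Hence $d(-b_jq)>0$, and there is $t\in F$ with $\ord(q+t^2b_j)>w$.
Then $\ord(t^2b_j)=w$.
Since $\ord(c_j^2b_j)=R_{j+1}$, we have
\[
\ord(2c_jtb_j)=e+(R_{j+1}+w)/2\ge c>w .
\]
So $b_{j+1}+(c_j+t)^2b_j=q+t^2b_j+2c_jtb_j$ has order greater than $w$.
This contradicts the definition of $d_j$.

Now suppose that $j$ is not a descent, and put $\theta=c-R_{j+1}$.
Then $x_{j+1}\in\Lambda$, and $R_i\le R_{j+1}$ for $i\le j+1$.
We have $d(-1)\ge e\ge\theta$, and $d(b_1b_i)\ge\theta$ for each $i\le j+1$ with $x_i\in\Lambda$.
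If $x_j\in\Lambda$, this gives $d_j\ge\theta$.
Otherwise $j-1$ is a descent, $x_{j-1}\in\Lambda$, and $d_{j-1}\ge c-R_j\ge\theta$ by the first part.
Since
\[
-b_jb_{j+1}\equiv(-b_{j-1}b_j)(b_1b_{j-1})(b_1b_{j+1})\mod F^{\times2},
\]
we again obtain $d_j\ge\theta$.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $s_l\le\sigma_l$ for all $l$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:sub} (1) and Theorem \ref{thm:4} (2), $s_l\le\Delta(M)$ for every submodule $M\subset L$ of rank $l$.
Taking $M=L_l$, we obtain the lemma if $l$ is odd or $l=n$.
Let $l<n$ be even, and put $\gamma=s_l-R[1,l]-(l-2)e$.
The choice $M=L_l$ gives $\gamma\le\min\{2e,d(p_l)\}$.
By convexity, $2s_l\le\sigma_{l-1}+\sigma_{l+1}$, that is,
\begin{equation}\label{eq:half}
\gamma\le(R_{l+1}-R_l)/2+e .
\end{equation}
Suppose that some $M\subset L$ of rank $l$ has determinant $b_1\cdots b_l\lambda$, with $0\ne\lambda\in\frko$.
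Then $\gamma\le\ord\lambda+d(p_l\lambda)$ by \eqref{eq:Delta}.
As $\gamma\le d(p_l)$, it follows that
\begin{equation}\label{eq:lambda}
\gamma\le\ord\lambda+d(\lambda).
\end{equation}

Let $\Lambda$ be the projection of $L$ to the span of $x_l,\dots,x_n$.
These vectors form a good BONG of $\Lambda$.
For $z\in\Lambda$ with $Q(z)\neq0$, let $M$ be spanned by $L_{l-1}$ and a lift of $z$ to $L$.
Then $\lambda=Q(z)/b_l\in\frko$.
By \eqref{eq:half} and \eqref{eq:lambda}, Lemma \ref{lem:weight} applies with $c=R_l+\gamma$.
It gives
\[
\gamma\le R_{j+1}-R_l+d_j\qquad(l\le j<n).
\]

Next let $\Lambda$ be the dual of $L_{l+1}$.
By (B2), it has a good BONG with the values $b_{l+1}^{-1},\dots,b_1^{-1}$.
For a primitive $z\in\Lambda$ with $Q(z)\ne0$, put $M=L_{l+1}\cap z^\perp$.
By Cramer's rule, $\det M=Q(z)\det L_{l+1}$, so $\lambda=b_{l+1}Q(z)\in\frko$.
It is enough to check the hypothesis of Lemma \ref{lem:weight} on primitive vectors.
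So that lemma applies with $c=\gamma-R_{l+1}$, and gives
\[
\gamma\le R_{l+1}-R_j+d_j\qquad(1\le j\le l).
\]
Altogether $\gamma\le\alpha_l$, and hence $\gamma\le\gamma_l$.
\end{proof}

\begin{lemma}\label{lem:mono}
We have $u_l\le u_{l+1}$ for even $l<n$, and $u_i\le u_{i+2}$ for all $i\le n-2$.
\end{lemma}
\begin{proof}
The first inequality says that $\gamma_l\le(R_{l+1}-R_l)/2+e$.
For the second, we have to show for even $l$ that
\begin{align*}
R_l+\gamma_l&\le R_{l+2}+\gamma_{l+2}&&(2\le l\le n-2),\\
\gamma_{l+2}-R_{l+3}&\le\gamma_l-R_{l+1}&&(0\le l\le n-3).
\end{align*}
The case $l=0$ is clear.
In the other cases, consider separately the three terms which define the $\gamma$ on the right.
For the term $2e$, use $R_i\le R_{i+2}$.
For the term $\alpha$, use (B3).
For the remaining term, use $p_{l+2}=p_l\cdot(-b_{l+1}b_{l+2})$.
This gives
\begin{align*}
R_{l+2}+d(p_{l+2})&\ge\min\{R_l+d(p_l),\ R_{l+2}+d_{l+1}\},\\
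d(p_l)-R_{l+1}&\ge\min\{d(p_{l+2})-R_{l+3},\ d_{l+1}-R_{l+1}\}.
\end{align*}
Finally, $R_{l+2}+d_{l+1}\ge R_l+\alpha_l$ and $d_{l+1}-R_{l+1}\ge\alpha_{l+2}-R_{l+3}$ by the definition of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $(a'_1,\dots,a'_n)$ be the sequence described in the theorem.
Thus, with $v_i=(u_{2i-1}+u_{2i})/2$,
\[
a'_{2i-1}=\min\{u_{2i-1},v_i\},\qquad a'_{2i}=\max\{u_{2i},v_i\},
\]
and $a_n'=u_n$ if $n$ is odd.
We have $a'_{2i-1}\le a'_{2i}$.
By Lemma \ref{lem:mono}, each of $u_{2i}$ and $v_i$ is at most $u_{2i+1}$, and at most $v_{i+1}$ when this is defined.
So $a'_{2i}\le a'_{2i+1}$, and the partial sums $s'_l$ form a convex function of $l$.
They are given by $s'_l=\sigma_l$ if $l$ is even or $l=n$, and by
\[
s'_l=\min\{\sigma_l,\ (\sigma_{l-1}+\sigma_{l+1})/2\}
\]
otherwise.
By Lemma \ref{lem:lower}, $s'_l\le\delta_l$ for all $l$, so $s'_l\le s_l$ by Theorem \ref{thm:1}.
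By Lemma \ref{lem:upper} and the convexity of $s_l$, we have $s_l\le s'_l$.
Hence $\GK(Q)=(a'_1,\dots,a'_n)$.

Let $l$ be a break.
Then $s_l=\sigma_l=\delta_l$.
If $l$ is odd, or if $l$ is even and $\gamma_l=2e$, then $\Delta(B^{(l)})=\sigma_l$ by \eqref{eq:Delta}.
As $B^{(l)}$ is isometric to $\diag(b_1,\dots,b_l)$ over $F$, Corollary \ref{cor:egk} gives the value of $\zeta(l)$.
Suppose that $l$ is even and $\gamma_l<2e$.
Choose $I$ with $\sharp I=l$ and $\Delta(B_I)=\sigma_l$.
Since $\ord\det B_I\ge R[1,l]$, formula \eqref{eq:Delta} shows that $d((-1)^{l/2}\det B_I)<2e$.
So $\zeta(l)=\xi(B_I)=0$.
\end{proof}

\end{document}
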